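# Exponential dynamical localization for random word models without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove exponential dynamical localization in expectation for random word models whose letters have an arbitrary distribution, with no boundedness, moment or regularity assumption. Word lengths need only have an exponential tail, and this condition cannot be weakened. The estimate holds on every closed set of energies, bounded or not, that avoids a finite exceptional set. The same method gives localization at all energies for every potential with independent, uniformly non-degenerate values. In particular, the one-dimensional Anderson model is localized for every single-site law that is not a point mass.

## 1. Introduction

### 1.1. Setting

Let $(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x)$ on $\ell^2(\mathbb Z)$, with standard basis $(e_x)$. For any real $V$, this operator is self-adjoint on the domain of $V$, and the finitely supported sequences form a core. Its eigenfunction correlator is
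$$Q(x,y;I)=\sup\{|\langle e_x,g(H)e_y\rangle| : g\text{ Borel},\ |g|\le 1_I\}.$$
It is at most $1$, symmetric in $x,y$, and monotone and subadditive in $I$. We study the estimate
$$\mathbb E\,Q(x,y;I)\le Ce^{-c|x-y|}\qquad(x,y\in\mathbb Z).\tag{1}$$
It implies the same bound for $\mathbb E\sup_t|\langle e_x,e^{-itH}1_I(H)e_y\rangle|$, which is *exponential dynamical localization in expectation* (EDL) on $I$.

A *word* is an element $w$ of $\mathcal W=\bigsqcup_{m\ge1}\mathbb R^m$, and $|w|$ is its length. Let $\nu$ be a probability measure on $\mathcal W$ with $\bar L=\int|w|\,d\nu<\infty$. We assume

**(NC)** $\operatorname{supp}\nu$ contains words $u,w$ whose concatenations $uw$ and $wu$ differ.

Under $\mathbb P_0$, let $(\omega_i)_{i\in\mathbb Z}$ be i.i.d. with law $\nu$. The potential $V_{\omega,k}$ is their concatenation, with the $k$th letter of $\omega_0$ at the origin. The *random word model* is the stationary potential with law
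$$\mathbb E\,\Phi(V)=\bar L^{-1}\,\mathbb E_0\sum_{k=1}^{|\omega_0|}\Phi(V_{\omega,k}).$$
For $w=(w_1,\dots,w_m)$ put
$$T_w(z)=\begin{pmatrix}z-w_m&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}z-w_1&-1\\1&0\end{pmatrix}.$$
Let $D$ be the set of real $E$ at which Furstenberg's hypotheses fail. That is, the closed group generated by $\{T_w(E):w\in\operatorname{supp}\nu\}$ is compact or preserves a nonempty finite set of lines in $\mathbb R^2$.

### 1.2. Previous results

*Word models.* For bounded letters and bounded lengths, Damanik, Sims and Stolz [DSS] proved spectral localization, and dynamical localization away from a finite set. Under the same assumptions, Rangamani [R] proved EDL on compact sets avoiding a finite set. Some energies must be excluded in general [JSS].

*I.i.d. potentials without regularity assumptions.* Carmona, Klein and Martinelli [CKM] proved spectral localization when $\mathbb E|V(0)|^\eta<\infty$ for some $\eta>0$. Under that condition, Macera and Sodin [MS] obtained sharp almost sure decay of the correlator on compact intervals. Ge and Zhao [GZ], building on [JZ], proved EDL for bounded potentials. The weakest tail assumption I know of is Hurtado's [H], who proves localization under a logarithmic moment condition of sufficiently high order.

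*Independent, non-identically distributed potentials.* Gorodetski and Kleptsyn [GK] proved spectral and dynamical localization in the uniformly bounded case. Zieber [Z] treats unbounded potentials with a uniform moment bound.

### 1.3. New results

**Theorem 1.** Let $\nu$ be any probability measure on $\mathcal W$ satisfying (NC) and $\bar L<\infty$. Then $D$ is finite, and the following hold.

**(a)** If $\int e^{\kappa|w|}d\nu<\infty$ for some $\kappa>0$, then (1) holds for every closed set $I\subset\mathbb R$ disjoint from $D$.

**(b)** With no further assumption, $H$ almost surely has pure point spectrum with exponentially decaying eigenfunctions. For each closed $I$ disjoint from $D$ there is $c>0$ such that, almost surely, $\sup_y e^{c|y|}Q(x,y;I)<\infty$ for all $x$.

Part (a) removes three hypotheses from the main theorem of [R]: bounded letters, bounded lengths, and compactness of $I$. Nothing is assumed about the size of the letters, so the Lyapunov exponent need not be finite. Section 6 shows that the condition on lengths is optimal.

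**Theorem 2.** There are absolute constants $C,c>0$ with the following property. Let $\lambda,p\in(0,1]$, and let the $V(x)$, $x\in\mathbb Z$, be independent real random variables with
$$\mathbb P(|V(x)-a|\le\lambda)\le1-p\qquad\text{for all }x\in\mathbb Z,\ a\in\mathbb R.$$
Then
$$\mathbb E\,Q(x,y;\mathbb R)\le C(p\lambda)^{-2}e^{-c\,p^2\lambda^2|x-y|}.$$
Almost surely, $H$ has pure point spectrum with exponentially decaying eigenfunctions.

Every non-constant i.i.d. potential satisfies this hypothesis for some $\lambda,p$. It still does after adding an arbitrary deterministic potential.

### 1.4. Method

We use no large deviation theorem for the Lyapunov exponent and no regularity of the density of states. Two ingredients replace them.

1. At a fixed complex energy, solutions launched from the two ends of a long interval are transversal *somewhere* in it, except with exponentially small probability (Section 2).
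2. A deterministic inequality bounds the mass of a solution in a box in terms of the complex resonances of that box (Lemma 4). These resonances are independent of the potential elsewhere, so fixed-energy estimates apply at them.

The endpoint argument in Step 1 of Section 3 is taken from [MS]. Lemma 3(c) is a version of Furstenberg's $L^2$ argument; see also [SVW]. The definition of a good block was suggested by the "no deterministic images" condition of Gorodetski and Kleptsyn and by Gouëzel's moment-free bounds for random walks [G].

We use one standard fact.

**(SL)** If $\sup_ye^{c|y|}Q(x,y;I)<\infty$ for all $x$, then the spectrum in $I$ is pure point and its eigenfunctions decay exponentially.

Indeed, each orbit $\{e^{-itH}1_I(H)e_x\}_t$ is then precompact, so the RAGE theorem applies. Eigenvalues are simple, so a normalized eigenfunction with eigenvalue in $I$ satisfies $|\psi(x)\psi(y)|\le Q(x,y;I)$.

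## 2. Good blocks

A *solution at $z\in\mathbb C$* is a nonzero solution of the difference equation $H\phi=z\phi$ on the sites under consideration. A *cut* is a pair $a=(k,t)$ with position $k\in\mathbb Z$ and weight $t>0$. Write
$$\phi[a]=\big(t^{-1}\phi(k+1),\ t\phi(k)\big)^{\top},\qquad \phi[k]=\phi[(k,1)].$$
Weights other than $1$ are needed only for Theorem 2.

For two solutions at $z$, the Wronskian $W(\phi,\chi)=\det(\phi[a],\chi[a])$ does not depend on $a$. Put
$$d_a(\phi,\chi)=\frac{|W(\phi,\chi)|}{\|\phi[a]\|\,\|\chi[a]\|}.$$
This is the chordal distance $d(w,w')=|w-w'|(1+|w|^2)^{-1/2}(1+|w'|^2)^{-1/2}$ between the coordinate ratios $w,w'\in\mathbb C\cup\{\infty\}$ of the two vectors. Note that
$$|w|>2,\quad |w'|<1/2\quad\Longrightarrow\quad d(w,w')>3/5.\tag{2}$$

A *block* $X$ is a word, placed on the sites $1,\dots,|X|$, together with a nonempty set of at most $2|X|$ cuts with positions in $\{0,\dots,|X|\}$. Blocks can be translated and concatenated; a concatenation carries the cuts of all its parts. A random block may include auxiliary random variables, on which functions of the block may depend.

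Given lines $\xi,\zeta\in\mathbb{CP}^1$, let $\phi,\chi$ be solutions at $z$ with $\phi[0]\in\xi$ and $\chi[|X|]\in\zeta$. Call $(X,\xi,\zeta)$ *$\delta$-tangent at $z$* if $d_a(\phi,\chi)\le\delta$ for every cut $a$ of $X$.

**Definition.** A random block $X$ is *$(q,\delta)$-good at $z$* if there are measurable functions $f,h\ge0$ such that

- $\mathbb Ef(X,\xi)\le q$ and $\mathbb Eh(X,\zeta)\le q$ for all $\xi,\zeta$;
- $f(X,\xi)\,h(X,\zeta)\ge1$ whenever $(X,\xi,\zeta)$ is $\delta$-tangent at $z$.

Goodness persists when $\delta$ is decreased.

**Lemma 3.**

(a) A concatenation of $\ell$ independent blocks, each $(q,\delta)$-good at $z$, is $(q^\ell,\delta)$-good at $z$.

(b) If $X$ is $(q,\delta)$-good at $z$, then for all $\xi,\zeta$ the triple $(X,\xi,\zeta)$ is $\delta$-tangent with probability at most $q$.

(c) If moreover $z$ is real, then $\mathbb E\|BT_X(z)A\|^{-1}\le q$ for all $A,B\in SL_2(\mathbb R)$.

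*Proof.* (a) Let $\xi_i$ be the direction of $\phi$ at the left end of the $i$th block $X_i$. Let $\zeta_i$ be the direction of $\chi$ at its right end. Put $f=\prod_if_i(X_i,\xi_i)$ and $h=\prod_ih_i(X_i,\zeta_i)$.

Since $\xi_i$ depends only on $\xi,X_1,\dots,X_{i-1}$, integrating from right to left gives $\mathbb Ef\le q^\ell$. Integrating in the opposite order gives $\mathbb Eh\le q^\ell$. Tangency of the concatenation implies tangency of every $(X_i,\xi_i,\zeta_i)$, and hence $fh\ge1$.

(b) The probability is at most $\mathbb E\sqrt{fh}\le q$.

(c) Let $g=BT_X(z)A$, and let $dv$ be the uniform probability measure on the unit circle of $\mathbb R^2$. We identify nonzero vectors with their lines. The triple $(X,Av,B^{-1}gv)$ is tangent, because its two solutions are proportional. Therefore
$$\mathbb E\|g\|^{-1}\le\mathbb E\!\int\frac{dv}{\|gv\|}\le\Big(\mathbb E\!\int f(X,Av)\,dv\Big)^{1/2}\Big(\mathbb E\!\int h(X,B^{-1}gv)\frac{dv}{\|gv\|^2}\Big)^{1/2}.$$
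The map $v\mapsto gv/\|gv\|$ has Jacobian $\|gv\|^{-2}$. After this change of variables in the last integral, Fubini's theorem bounds each factor by $\sqrt q$. ∎

## 3. From good blocks to localization

For $\operatorname{Im}z>0$ let $P_z(E)=\operatorname{Im}z/|E-z|^2$. For a finite interval $J$, let $H_J$ be the restriction of $H$ to $J$.

Given cuts $a=(k,s)$ and $b=(l,t)$ with $k<l$, put
$$J=\{k+1,\dots,l\},\qquad u_1=s^{-1}e_{k+1},\qquad u_2=te_l,\qquad\Gamma=u_1u_1^*+u_2u_2^*.$$
Let $\mathcal R(a,b)$ be the list of the $|J|$ eigenvalues of $H_J+i\Gamma$, with algebraic multiplicity. We call them *resonances*. An eigenvector of this tridiagonal matrix cannot vanish at $k+1$, so all resonances have positive imaginary part.

**Lemma 4.** Every real solution $\psi$ at a real energy $E$ satisfies
$$\sum_{x\in J}\psi(x)^2\le\big(\|\psi[a]\|^2+\|\psi[b]\|^2\big)\sum_{z\in\mathcal R(a,b)}P_z(E).$$

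*Proof.* We have $(H_J+i\Gamma-E)\psi|_J=\alpha_1u_1+\alpha_2u_2$, where
$$\alpha_1=is^{-1}\psi(k+1)-s\psi(k),\qquad\alpha_2=it\psi(l)-t^{-1}\psi(l+1).$$
Thus $|\alpha_1|=\|\psi[a]\|$ and $|\alpha_2|=\|\psi[b]\|$. With $R=(H_J+i\Gamma-E)^{-1}$, the Cauchy–Schwarz inequality gives
$$\|\psi|_J\|^2\le(|\alpha_1|^2+|\alpha_2|^2)\operatorname{tr}(R\Gamma R^*).$$
Since $R^*-R=2iR\Gamma R^*$, the trace equals $-\operatorname{Im}\operatorname{tr}R=\sum_zP_z(E)$. ∎

**Theorem 5.** Let $V$ be the concatenation of independent random blocks $(X_i)_{i\in\mathbb Z}$ with $\mathbb E|X_i|\le L$. Let $\Lambda_i$ be the set of sites occupied by $X_i$. Let $S\subset\mathbb R$ be a nonempty open interval, possibly unbounded, and let $q\in[1/2,1)$ and $\delta\in(0,1)$. Assume one of the following:

(i) every $X_i$ is $(q,\delta)$-good at every $z\in\mathbb C$;

(ii) all cuts have weight $1$, and every $X_i$ is $(q,\delta)$-good at every $z\in\mathbb C$ with $\operatorname{dist}(z,S)<\delta$.

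Then, with an absolute constant $C$, for all $n\ge0$,
$$\mathbb E\max_{x\in\Lambda_0,\ y\in\Lambda_n}Q(x,y;S)\le C(\delta^{-3/2}+nL)\,q^{n/400}.$$

*Proof.* Since $Q\le1$, we may assume $n\ge21$. Set
$$\ell=\lfloor(n-1)/20\rfloor\ge n/40,\qquad\varepsilon=q^\ell,\qquad N=\varepsilon^{-1/10},\qquad K=N^3.$$
Consider four disjoint *barriers* $\mathcal B_1,\dots,\mathcal B_4$, made of the blocks with indices in
$$[-10\ell,-1],\qquad[1,10\ell],\qquad[n-10\ell,n-1],\qquad[n+1,n+10\ell].$$
Split each barrier into two *segments* of $5\ell$ blocks, and each segment into five *pieces* of $\ell$ blocks. By Lemma 3(a), each piece is $(\varepsilon,\delta)$-good at the energies in the hypothesis.

The position of a block depends on the lengths of other blocks. This does not affect the independence arguments below, because all our constructions commute with translations.

**Step 1. In a barrier, every solution becomes small somewhere.**

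Let $Y_1,\dots,Y_5$ be the pieces of a segment and let $E\in\mathbb R$. For cuts $a$ of $Y_1$ and $b$ of $Y_5$, let $\phi_a,\chi_b$ be the solutions at $E$ with $\phi_a[a]=\chi_b[b]=(1,i)^\top$. Call $E$ *regular* for the segment if, for all such $a,b$, some cut $j$ of $Y_3$ satisfies
$$d_j(\phi_a,\chi_b)>\delta,\qquad\|\phi_a[j]\|>K,\qquad\|\chi_b[j]\|>K.\tag{3}$$

Any solution $\psi$ at $E$ satisfies
$$W(\phi_a,\chi_b)\,\psi=W(\psi,\chi_b)\,\phi_a+W(\phi_a,\psi)\,\chi_b.$$
Also $|W(\psi,\chi_b)|\le\sqrt2\|\psi[b]\|$ and $|W(\phi_a,\psi)|\le\sqrt2\|\psi[a]\|$. Hence (3) implies
$$\|\psi[j]\|^2\le4(\delta K)^{-2}\big(\|\psi[a]\|^2+\|\psi[b]\|^2\big).\tag{4}$$

Let $Z$ be the set of non-regular energies if the segment has length at most $N$, and let $Z=\emptyset$ otherwise. We claim that
$$\mathbb P(E\in Z)\le4N^2\varepsilon+8N^2K\varepsilon\le12N^5\varepsilon\qquad(E\in S).\tag{5}$$

First condition on all pieces except $Y_3$. We may assume that they have length at most $N$, so there are at most $4N^2$ pairs $(a,b)$. For each pair, Lemma 3(b) bounds by $\varepsilon$ the probability that no $j$ satisfies the first inequality of (3).

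Next condition on all pieces except $Y_2$. There are likewise at most $4N^2$ pairs $(a,j)$. For each, $\phi_a[j]=g(1,i)^\top$, where $g=BT_{Y_2}(E)A$ and $A,B\in SL_2(\mathbb R)$ are fixed by the conditioning. As $g$ is real, $\|\phi_a[j]\|\ge\|g\|$. By Lemma 3(c), the event $\|\phi_a[j]\|\le K$ has probability at most $K\varepsilon$. The same argument with $Y_4$ handles $\chi_b$. This proves (5).

When the segment has length at most $N$, the conditions (3) assert strict positivity of real polynomials in $E$ of degree at most $2N$. There are at most $3(2N)^3$ such polynomials. So $Z$ is closed, and each boundary point of $Z$ is a root of one of these polynomials that is not identically zero. Thus $\#\partial Z\le48N^4$.

Now let $Z,Z'$ belong to the two segments of a barrier, and fix $E_*\in S$. If $Z\cap Z'$ meets $S$, then it contains $E_*$ or has a boundary point in $S$. Such a boundary point lies in $\partial Z\cap Z'$ or in $Z\cap\partial Z'$. The sets $Z,Z'$ are independent, so (5) gives
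$$\mathbb P(Z\cap Z'\cap S\ne\emptyset)\le(1+96N^4)\,12N^5\varepsilon\le C/N.\tag{6}$$

**Step 2. In a piece, the Green function is bounded somewhere.**

Fix $r>2n$ and let $\Lambda=\bigcup_{|i|\le r}\Lambda_i$. Sums over $\psi$ will run over those members of a real orthonormal eigenbasis of $H_\Lambda$ whose eigenvalues $E_\psi$ lie in $S$.

For $\operatorname{Im}z>0$, call a piece *quiet at $z$* if it has a cut $a$ with
$$\sum_\psi\|\psi[a]\|^2P_z(E_\psi)\le2/\delta.\tag{7}$$
We claim that, for every $z$ and every fixed realization of the blocks outside the piece,
$$\mathbb P(\text{the piece is not quiet at }z)\le\varepsilon.\tag{8}$$

In case (ii) with $\operatorname{dist}(z,S)\ge\delta$, we have $P_z\le1/\delta$ on $S$ and $\sum_\psi\|\psi[a]\|^2\le2$. So (7) always holds.

In all other cases the piece is $(\varepsilon,\delta)$-good at $z$. Let $\phi,\chi$ be solutions at $z$ satisfying the Dirichlet conditions at the left and right ends of $\Lambda$, respectively. Then
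$$\sum_\psi\psi(x)^2P_z(E_\psi)\le|\langle e_x,(H_\Lambda-z)^{-1}e_x\rangle|=\frac{|\phi(x)\chi(x)|}{|W(\phi,\chi)|}.$$
By Cauchy–Schwarz, the left side of (7) is at most $1/d_a(\phi,\chi)$. The outside blocks determine the direction of $\phi$ at the left end of the piece and that of $\chi$ at its right end. Lemma 3(b) now gives (8).

Define
$$\rho_i(\psi)=\min_{a\text{ a cut of }\mathcal B_i}\|\psi[a]\|^2,\qquad\Phi_i(z)=\sum_\psi\rho_i(\psi)P_z(E_\psi).$$
Suppose that $\mathcal B_i$ has length at most $N$, that $Z\cap Z'\cap S=\emptyset$ for this barrier, and that all its pieces are quiet at $z$. Choose cuts $a_1,\dots,a_4$ satisfying (7), one in each of the first and last pieces of its two segments. Each $E_\psi$ is regular for at least one segment, so (4) gives
$$\rho_i(\psi)\le4(\delta K)^{-2}\sum_{m=1}^4\|\psi[a_m]\|^2.$$
Consequently
$$\Phi_i(z)\le32\,\delta^{-3}K^{-2}.\tag{9}$$

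**Step 3. Testing each side at the resonances of the other.**

Let $\mathcal C_-=\mathcal B_1X_0\mathcal B_2$ and $\mathcal C_+=\mathcal B_3X_n\mathcal B_4$. Let $\mathcal R_-$ be the union, with multiplicity, of the lists $\mathcal R(a,b)$ over all cuts $a$ of $\mathcal B_1$ and $b$ of $\mathcal B_2$. Define $\mathcal R_+$ in the same way from $\mathcal B_3,\mathcal B_4$. The list $\mathcal R_\pm$ depends only on $\mathcal C_\pm$, and it has at most $4N^3$ entries if $|\mathcal C_\pm|\le N$.

Let $\mathcal G$ be the event that:

- $|\mathcal C_-|\le N$ and $|\mathcal C_+|\le N$;
- $Z\cap Z'\cap S=\emptyset$ for all four barriers;
- every piece in $\mathcal C_-$ is quiet at every $z\in\mathcal R_+$, and every piece in $\mathcal C_+$ is quiet at every $z\in\mathcal R_-$.

Conditioning on the blocks outside a piece of $\mathcal C_\mp$ fixes $\mathcal R_\pm$. So Markov's inequality, (6) and (8) give
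$$\mathbb P(\mathcal G^c)\le\frac{2nL}N+\frac CN+40\cdot4N^3\varepsilon\le\frac{C'nL}N.\tag{10}$$

Let $x\in\Lambda_0$ and $y\in\Lambda_n$. Lemma 4, applied at the minimizing cuts, gives
$$\psi(x)^2\le(\rho_1+\rho_2)(\psi)\sum_{z\in\mathcal R_-}P_z(E_\psi),\qquad\psi(y)^2\le(\rho_3+\rho_4)(\psi)\sum_{z\in\mathcal R_+}P_z(E_\psi).$$
Say that $\psi$ is of type I if $(\rho_3+\rho_4)(\psi)\le(\rho_1+\rho_2)(\psi)$, and of type II otherwise. Then
$$\sum_{\text{type I}}\psi(y)^2\le\sum_{z\in\mathcal R_+}(\Phi_1+\Phi_2)(z),\qquad\sum_{\text{type II}}\psi(x)^2\le\sum_{z\in\mathcal R_-}(\Phi_3+\Phi_4)(z).$$
On $\mathcal G$, (9) bounds each right side by $4N^3\cdot64\,\delta^{-3}N^{-6}=256\,\delta^{-3}N^{-3}$. Applying Cauchy–Schwarz to each type separately, we get
$$Q_\Lambda(x,y;S):=\sum_\psi|\psi(x)\psi(y)|\le32\,\delta^{-3/2}N^{-3/2}\qquad\text{on }\mathcal G.$$
Off $\mathcal G$ we use $Q_\Lambda\le1$ and (10). Since $1/N\le q^{n/400}$, this proves the asserted bound for $Q_\Lambda$, uniformly in $r$.

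**Step 4. Infinite volume.**

As $r\to\infty$, $H_\Lambda\oplus0$ converges to $H$ on a core, and hence in the strong resolvent sense. The correlator $Q(x,y;S)$ is the total variation of a spectral measure on the open set $S$. Its defining supremum can therefore be restricted to $g\in C_c(S)$. It follows that $Q\le\liminf_rQ_\Lambda$, and Fatou's lemma finishes the proof. ∎

## 4. Proof of Theorem 2

Group the sites into consecutive pairs. We make each pair into a block that is good at every $z\in\mathbb C$.

**The block.** Label its sites $1,2$ and its potentials $V_1,V_2$. Take independent copies $V_1',V_2'$ as auxiliary variables, and write
$$V_i=c_i+\sigma_ir_i,\qquad c_i=\tfrac12(V_i+V_i'),\qquad r_i=\tfrac12|V_i-V_i'|.$$
If $r_i=0$, choose $\sigma_i$ by a fair coin. Conditionally on $(c_1,r_1,c_2,r_2)$, the signs $\sigma_1,\sigma_2$ are independent and uniform.

Put $\tau_i=\max(1,r_i)$ and $u_i=r_i/\tau_i$. Give the block the cuts $(1,\tau_1^{1/2})$ and $(1,\tau_2^{-1/2})$.

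Call the block *active* if $r_1,r_2>\lambda/2$. This has probability at least $p^2$. On inactive blocks set $f=h=1$. From now on, condition on active values of $(c_1,r_1,c_2,r_2)$, so that $\lambda/2<u_i\le1$.

**Test functions.** Fix a smooth compactly supported $\theta:\mathbb C\to\mathbb R$ with
$$\theta(w)=\operatorname{Re}w\quad\text{for }|w|\le3,\qquad\frac{\partial\theta}{\partial\operatorname{Re}w}\ge-\frac14\quad\text{everywhere}.$$
For example, take a function of $\operatorname{Re}w$ that returns slowly to zero and multiply it by a cutoff in $\operatorname{Im}w$. Set $\theta(\infty)=0$. For an absolute constant $C_0\ge1$, all translates $\theta(\cdot+u)$ with $|u|\le1$ are bounded by $C_0$ and are $C_0$-Lipschitz in the chordal metric.

Define
$$\Theta_i(w)=\frac{\sigma_i}{u_i}\,\theta(w+\sigma_iu_i),\qquad\bar\Theta_i(w)=\frac{\theta(w+u_i)-\theta(w-u_i)}{2u_i}.$$
For fixed $w$, $\bar\Theta_i(w)$ is the mean of $\Theta_i(w)$ over $\sigma_i$. Moreover $\bar\Theta_i\ge-1/4$ everywhere, and $\bar\Theta_i(w)=1$ for $|w|\le2$.

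Let $\phi,\chi$ be the solutions launched from $\xi,\zeta$. Put
$$\alpha=\frac{\phi(2)}{\tau_1\phi(1)},\qquad\beta=\frac{\phi(1)}{\tau_2\phi(2)},$$
and define $\alpha',\beta'$ in the same way from $\chi$. Set
$$F=\Theta_1(\alpha)+\bar\Theta_2(\beta)-\Theta_2(\beta),\qquad G=\Theta_2(\beta')+\bar\Theta_1(\alpha')-\Theta_1(\alpha').$$
Then $F$ is a function of $(X,\xi)$ and $G$ is a function of $(X,\zeta)$. Both are bounded in absolute value by $M=6C_0/\lambda$.

The difference equation gives, in $\mathbb C\cup\{\infty\}$,
$$\alpha+\sigma_1u_1=\frac{z-c_1-\phi(0)/\phi(1)}{\tau_1},\qquad\beta'+\sigma_2u_2=\frac{z-c_2-\chi(3)/\chi(2)}{\tau_2}.$$
For fixed $\xi,\zeta$, these two quantities do not depend on the signs. Also $\beta$ does not depend on $\sigma_2$, and $\alpha'$ does not depend on $\sigma_1$. Hence $F$ and $G$ have conditional mean zero.

**Tangent triples.** Let $\delta=\lambda/(16C_0)$ and suppose that $(X,\xi,\zeta)$ is $\delta$-tangent. Inversion is a chordal isometry, so $d(\alpha,\alpha')\le\delta$ and $d(\beta,\beta')\le\delta$.

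If $|\alpha'|>2$, then $|\alpha|\ge1/2$ by (2), and so $|\beta|=1/(\tau_1\tau_2|\alpha|)\le2$. Thus at least one of $|\alpha'|,|\beta|$ is at most $2$. This gives $\bar\Theta_1(\alpha')+\bar\Theta_2(\beta)\ge3/4$, and therefore
$$F+G\ge\frac34-2\cdot\frac{2C_0}\lambda\,\delta=\frac12.$$

Put $f=e^{s(F-1/4)}$ and $h=e^{s(G-1/4)}$ with $s=1/(4M^2)$. Then $fh\ge1$ on tangent triples. By Hoeffding's lemma, the conditional means of $f$ and $h$ are at most $e^{s^2M^2/2-s/4}=e^{-1/(32M^2)}$.

Removing the conditioning, we find that the block is $(q,\delta)$-good at every $z$, with
$$q=1-p^2\big(1-e^{-1/(32M^2)}\big),\qquad\tfrac12\le q\le e^{-cp^2\lambda^2}.$$

Theorem 5(i) with $S=\mathbb R$ now yields
$$\mathbb EQ(x,y;\mathbb R)\le C(\lambda^{-3/2}+|x-y|)\,e^{-c'p^2\lambda^2|x-y|}.$$
Halving $c'$ lets us replace the prefactor by $C(p\lambda)^{-2}$. The spectral statement follows from Borel–Cantelli and (SL). ∎

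## 5. Proof of Theorem 1

In this section a word $X$ carries all the cuts $(k,1)$ with $0\le k\le|X|$. We verify goodness by the following test.

**(T)** Suppose there are events $\mathcal A_\xi$ and $\mathcal A'_\zeta$, depending measurably on $\xi$ and $\zeta$, each of probability at most $1/16$. Suppose that $\delta$-tangency of $(X,\xi,\zeta)$ implies $\mathcal A_\xi\cup\mathcal A'_\zeta$. Then $X$ is $(1/2,\delta)$-good.

To see this, let $f=4$ on $\mathcal A_\xi$ and $f=1/4$ elsewhere, and define $h$ in the same way from $\mathcal A'_\zeta$.

### 5.1. Bounded energies

We use a classical result of Furstenberg that needs no moment assumption [BL, Part A, Theorem III.3.1].

> Let $g_1,g_2,\dots$ be i.i.d. in $SL_2(\mathbb R)$. Suppose that the closed group generated by the support of their law is non-compact and preserves no nonempty finite set of lines. Then there is a random line $\mathcal Z$ such that, almost surely, every limit point of $g_1\cdots g_m/\|g_1\cdots g_m\|$ has rank one and range $\mathcal Z$. Moreover, $\mathbb P(\mathcal Z\perp v)=0$ for every nonzero $v\in\mathbb R^2$.

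The hypotheses are preserved by transposing or inverting the matrices.

**Lemma 6.** For each real $E_0\notin D$ there are $m\in\mathbb N$ and $r,\delta>0$ such that $X=\omega_1\cdots\omega_m$ is $(1/2,\delta)$-good at all $z$ with $|z-E_0|\le r$.

*Proof.* Let $T_m=T_{\omega_m}(E_0)\cdots T_{\omega_1}(E_0)$. Apply the quoted result to the transposes. Almost surely, every limit point of $T_m/\|T_m\|$ has rank one and kernel $\mathcal Z^\perp$. Since $\det T_m=1$, it follows that $\|T_m\|\to\infty$.

Let unit vectors $v_k\in\mathbb C^2$ converge to $v$, and let $m_k\to\infty$. Almost surely no limit point annihilates $v$, because the real or imaginary part of $v$ is nonzero. Hence $\|T_{m_k}v_k\|\to\infty$ almost surely. By compactness of the unit sphere,
$$\sup_{\|v\|=1}\mathbb P_0(\|T_mv\|\le3)\to0.$$
The same holds for $T_m^{-1}$, since reversing the order of i.i.d. factors preserves the law. Fix $m$ so that both suprema are at most $1/32$.

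Choose $M>1$ and $r>0$ so that the event
$$\Omega=\{\|T_X(z)-T_X(E_0)\|\le1\text{ and }\|T_X(z)\|\le M\text{ for all }|z-E_0|\le r\}$$
has probability at least $31/32$. On $\Omega$ the inverse matrices also differ by at most $1$, since $\|A^{-1}-B^{-1}\|=\|A-B\|$ in $SL_2(\mathbb C)$.

Fix $z$ with $|z-E_0|\le r$, write $T=T_X(z)$, and represent $\xi,\zeta$ by unit vectors. The events
$$\mathcal A_\xi=\Omega^c\cup\{\|T\xi\|\le2\},\qquad\mathcal A'_\zeta=\Omega^c\cup\{\|T^{-1}\zeta\|\le2\}$$
have probability at most $1/16$.

Suppose that neither occurs. Let $v$ be a unit multiple of $T^{-1}\zeta$ with $\langle\xi,v\rangle\ge0$. Then $\|T\xi\|>2$ and $\|Tv\|<1/2$, so
$$\tfrac32<M\|\xi-v\|\le\sqrt2\,M\sqrt{1-\langle\xi,v\rangle^2}=\sqrt2\,M\,|\det(\xi,v)|.$$
Thus $d_{(0,1)}(\phi,\chi)>1/M$, and (T) applies with $\delta=1/M$. ∎

### 5.2. Large energies

**Lemma 7.** There are $m\in\mathbb N$ and $R>0$ such that $X=\omega_1\cdots\omega_{2m}$ is $(1/2,1/2)$-good at all $z$ with $|z|\ge R$.

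*Proof.* We first show that the law $\mu$ of the infinite concatenation $\omega_1\omega_2\cdots\in\mathbb R^{\mathbb N}$ has no atoms. Otherwise let $s$ be an atom of maximal mass. Conditioning on the first word shows that, for $\nu$-a.e. $w$, we have $s=ws'$ with $s'$ again an atom of maximal mass.

Applying this twice, we find that $s$ begins with $ww'$ for a.e. pair $(w,w')$. By symmetry it also begins with $w'w$. So almost all pairs commute. This contradicts (NC), since non-commutation is an open condition. The same argument applies to the reversed words.

Let $x,y$ be independent copies of $\omega_1\cdots\omega_m$. We can therefore fix $m$ such that their first $m-1$ letters agree with probability at most $1/512$, and likewise for their last $m-1$ letters.

Write $X=X'X''$, where each half consists of $m$ words, and let $k=|X'|$. Define
$$\mathcal A_\xi=\{|\phi(k+1)|\le2|\phi(k)|\},\qquad\mathcal A'_\zeta=\{|\chi(k)|\le2|\chi(k+1)|\}.$$
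If neither occurs, then $d_{(k,1)}(\phi,\chi)>3/5$ by (2). By (T) and reflection, it suffices to show that $\sup_\xi\mathbb P_0(\mathcal A_\xi)\le1/16$ for large $|z|$.

The event $\mathcal A_\xi$ depends only on $X'$. Suppose that it holds for both $X'=x$ and $X'=y$, and that these words first differ at a position $j<m$. Let $M$ be the largest absolute value of their letters, and suppose that $A:=|z|-M-2\ge1$.

For either word and $1\le i\le k$, the inequality $|\phi(i+1)|\le2|\phi(i)|$ implies $\phi(i)\ne0$ and $|\phi(i-1)|\ge A|\phi(i)|$. Backward induction from $i=k$ gives $\phi(j)\neq0$ and $|\phi(j+1)|\le|\phi(j)|/A$.

With the same initial data, the solutions for $x$ and $y$ agree up to site $j$. At site $j+1$ they differ by $\pm(x_j-y_j)\phi(j)$. Hence $|x_j-y_j|\le2/A$. We conclude that
$$\mathbb P_0(\mathcal A_\xi)^2\le\frac1{512}+\mathbb P\Big(x,y\text{ first differ at some }j<m,\ \ |z|\le M+3+\frac2{|x_j-y_j|}\Big).$$
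The last probability does not depend on $\xi$ and tends to $0$ as $|z|\to\infty$. So the right side is eventually at most $1/256$. ∎

### 5.3. The set $D$ is finite

This can be deduced from [DSS], but a direct proof is short. Take $u,w$ as in (NC).

The words $x=uuww$ and $y=wwuu$ differ. Otherwise all powers of $uu$ and $ww$ would commute, so the infinite words $uuu\cdots$ and $www\cdots$ would coincide. This common word would begin with both $uw$ and $wu$, contradicting (NC).

Let $E\in D$. A compact subgroup of $SL_2(\mathbb R)$ is abelian, and a subgroup preserving a finite set of at least three lines is finite. If the group preserves a set of one or two lines, the squares of its elements have a common eigenvector. In every case $T_u(E)^2$ and $T_w(E)^2$ commute or share an eigenvector. Hence $E$ is a root of the polynomial $\det(T_x-T_y)$.

Deleting a common prefix or suffix of $x,y$ does not change this polynomial. So we may assume that they have length $m$, with $x_1\ne y_1$ and $x_m\ne y_m$. Their letters have the same sum, so $m\ge2$. Let $M_x,M_y$ be the transfer matrices of the letters $2,\dots,m-1$. Then
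$$\det(T_x-T_y)=2-\operatorname{tr}(T_xT_y^{-1})=2-\operatorname{tr}\left[\begin{pmatrix}1&0\\x_m-y_m&1\end{pmatrix}M_x\begin{pmatrix}1&y_1-x_1\\0&1\end{pmatrix}M_y^{-1}\right].$$
For $m>2$, the leading terms of $M_x$ and $M_y^{-1}$ are $E^{m-2}\operatorname{diag}(1,0)$ and $E^{m-2}\operatorname{diag}(0,1)$. For $m=2$ both matrices are the identity. In either case the polynomial has leading term
$$(x_1-y_1)(x_m-y_m)E^{2m-4}\ne0.$$
Thus $D$ is finite.

### 5.4. Conclusion

Let $I$ be closed and disjoint from $D$. Lemma 7 verifies hypothesis (ii) of Theorem 5 on $(R+1,\infty)$ and on $(-\infty,-R-1)$. The rest of $I$ is compact. By Lemma 6 it is covered by finitely many open intervals on which (ii) also holds, after decreasing $\delta$ if necessary. On each interval, the blocks consist of a fixed number of words.

Let $Q_{i,n}$ be the maximum of $Q(x,y;I)$ over sites $x$ of $\omega_i$ and $y$ of $\omega_n$. It does not depend on the position of the origin. Theorem 5 and subadditivity give
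$$\mathbb E_0Q_{i,n}\le Ce^{-c|n-i|}.\tag{11}$$

*Proof of (a).* By stationarity and symmetry we may take $x=0$ and $y>0$. For $n_0=\lfloor\beta y\rfloor$ with $\beta>0$,
$$Q(0,y;I)\le\mathbf 1\{|\omega_0|+\dots+|\omega_{n_0}|>y\}+\sum_{n>n_0}Q_{0,n}.$$
Each term $\Psi$ on the right depends only on $\omega$ and lies in $[0,1]$. Therefore
$$\mathbb E\Psi=\bar L^{-1}\mathbb E_0(|\omega_0|\Psi)\le(\mathbb E_0|\omega_0|^2)^{1/2}(\mathbb E_0\Psi)^{1/2}.$$
The $\mathbb E_0$-mean of the indicator is at most $e^{-\kappa y}(\int e^{\kappa|w|}d\nu)^{n_0+1}$. This is exponentially small in $y$ if $\beta$ is small. The remaining terms are controlled by (11). This proves (1).

*Proof of (b).* By (11) and Borel–Cantelli, almost surely for each $i$ we have $Q_{i,n}\le e^{-c|n|/2}$ for large $|n|$. By the law of large numbers, the sites $y$ of $\omega_n$ satisfy $|y|\le2\bar L|n|$ for large $|n|$. Since $\mathbb P_0$-null sets are $\mathbb P$-null, the almost sure bound on $Q$ follows.

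Apply (SL) to countably many closed sets exhausting $\mathbb R\setminus D$. It remains to consider $E\in D$. Eigenvalues are simple, so $\sum_x\mathbb E\langle e_x,1_{\{E\}}(H)e_x\rangle\le1$. By stationarity all the terms are equal, so they vanish. As $D$ is finite, $1_D(H)=0$ almost surely. ∎

## 6. The condition on word lengths is optimal

**Proposition 8.** Let $p_n$ be the mass that $\nu$ gives to the word consisting of $n$ zeros. If (1) holds on a set $I$ containing a nonempty open interval $J\subset(-2,2)$, then $p_n$ decays exponentially.

*Proof.* For large $n$, the potential vanishes on $\Lambda=[-n/3,n/3]\cap\mathbb Z$ with probability at least $p_n/\bar L$. We work on this event. Let $H_0$ be the free operator.

For $|s|\le n/50$, the power series of the exponential shows that $e^{-isH_\Lambda}e_0$ is exponentially small in $n$ at the ends of $\Lambda$. By Duhamel's formula, both $e^{-isH}e_0$ and $e^{-isH_0}e_0$ are within $o(1)$ of this vector. The error is uniform in $s$ and in the potential outside $\Lambda$.

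Fix a nonzero $g\in C_c^\infty(J)$ with $|g|\le1$, and let $t=n/100$. Fourier inversion gives
$$\|g(H)e^{-itH}e_0-g(H_0)e^{-itH_0}e_0\|=o(1).$$
The free group velocity is bounded away from zero on $\operatorname{supp}g$. By non-stationary phase, the free vector therefore has all but $o(1)$ of its norm in $\{|y|\ge c_1n\}$, for some $c_1>0$. That norm is a positive constant.

Since $Q\ge Q^2$, we obtain
$$\sum_{|y|\ge c_1n}\mathbb EQ(0,y;I)\ge c_2\,p_n$$
for large $n$, with $c_2>0$. The claim now follows from (1). ∎

In particular, consider the models built from the one-letter word $(1)$ and runs of zeros. Within this class, the conclusion of Theorem 1(a) holds if and only if the word length has an exponential moment.
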